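\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}

\title{Calculating scalar products in six-vertex models by a change of spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slavnov's determinant formula for the XXZ spin-$\frac12$ chain, and of its extension to intermediate scalar products. Both sides of the formula are linear in the two vacuum eigenvalues at a free rapidity, so it is enough to compare them on two chains of our choosing. On these chains a row of the lattice freezes, and the Bethe equations serve only to carry one site from the right end to the left. We also give a direct proof of the factorized scalar product of the trigonometric Felderhof model.
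\end{abstract}

\maketitle

\section{Introduction}

Norms and correlation functions in the algebraic Bethe Ansatz are built from scalar products \cite{kbi}. To define these one needs an $R$-matrix, a monodromy matrix subject to
\begin{align}
R_{ab}(u,v)T_a(u)T_b(v)=T_b(v)T_a(u)R_{ab}(u,v),
\qquad
T(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix},
\label{RTT}
\end{align}
and vacua with $\langle0|0\rangle=1$, $\langle0|B(u)=0$ and $C(u)|0\rangle=0$, on both of which $A(u),D(u)$ act by scalars $a(u),d(u)$. We call such data a {\it model}. Its scalar product is
\begin{align}
S_N=\langle0|C(u_N)\cdots C(u_1)B(v_N)\cdots B(v_1)|0\rangle .
\end{align}

For the six-vertex $R$-matrix, N~A~Slavnov showed in \cite{sla} that $S_N$ is a determinant whenever the $v_j$ solve the Bethe equations. Several other proofs have followed. One can start from the sum over partitions of \cite{kor,ik} and apply a summation identity for products of Izergin determinants \cite{bprs,sla2}. In \cite{kmt} the formula was reached in the $F$-basis, through a sequence of intermediate scalar products $S_0,\ldots,S_N$. M~Wheeler \cite{whe} characterized the same sequence by its degree, zeros, symmetry in the inhomogeneities and a recursion; this is an interpolation argument, for which the inhomogeneities must be distinct. The proofs in \cite{lia,bs} use the transfer matrix. That of S~Belliard and Slavnov \cite{bs}, the shortest known to us, derives a linear system from the off-shell action of the transfer matrix, and reduces it by means of a Cauchy matrix and a contour integral. One then has to check the rank of the system, and to normalize its solution by Izergin's formula \cite{ize}.

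Our aim is a proof in which only two numbers have to be found. The quantity $S_n$ has the form $\lambda a(u_n)+\mu d(u_n)$, and so does the proposed determinant. We may alter the spin chain without affecting $\lambda,\mu$ or the Bethe equations. A chain containing the inhomogeneity $u_n$ has $d(u_n)=0$, and one containing $u_n+\gamma$ has $a(u_n)=0$. In either case $C(u_n)$ merely flips a spin, and $S_n$ reduces to $S_{n-1}$. The two cases are the two terms in an entry of Slavnov's matrix. No summation identity, transfer matrix or rank condition is needed, and we never study the poles or zeros of the determinant in the $u_i$. The only fact we import is the Yang-Baxter relation (\ref{RTT}). The argument applies directly to coincident inhomogeneities, and gives the formula for every model.

The tools are classical. Linearity in the vacuum eigenvalues, and the idea of isolating a coefficient on a specially chosen chain, are due to V~E~Korepin \cite{kor}; see also \cite{kbi} and appendix A of \cite{whe2}. Lemma \ref{ends} is a one-site case of the two-component formula of \cite{ik}. Lemma \ref{rot} is the familiar periodicity of a Bethe vector, usually obtained from the transfer matrix \cite{kmt,sla2}, and lemma \ref{izergin} is proved by the method of \cite{kor,ize}. What appears to be new is to apply Korepin's idea to the free rapidities alone, keeping the others on shell, so that periodicity does the work of the summation identity.

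The paper \cite{whe} also contains a product formula for the scalar products of the trigonometric Felderhof model. For completeness we prove that too, by a separate induction on $N$.

In \S 2 we collect what we need about the XXZ chain, and in \S 3 we prove Izergin's formula. The main result is lemma \ref{main} in \S 4. The Felderhof model is treated in \S 5.

\section{XXZ spin-$\frac12$ chain}

\subsection{$R$-matrix and monodromy matrix}

Write $[u]=\sinh u$ and fix $\gamma$ with $[\gamma]\neq0$. Throughout, {\it distinct} means distinct modulo $\pi i$. A {\it trigonometric polynomial of degree $K$} is a function $e^{-Kz}P(e^{2z})$, with $P$ a polynomial of degree at most $K$. It is determined by its values at $K+1$ distinct points.

Let $\uparrow,\downarrow$ be the standard basis of $\mathbb{C}^2$, and $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|$, $\sigma^-=|{\downarrow}\rangle\langle{\uparrow}|$. As a matrix in its first space, the $R$-matrix is
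\begin{align}
R(u,x)=\begin{pmatrix}\alpha&[\gamma]\sigma^-\\ {[\gamma]}\sigma^+&\delta\end{pmatrix},
\qquad
\begin{aligned}
\alpha&={\rm diag}\big([u-x+\gamma],[u-x]\big),\\
\delta&={\rm diag}\big([u-x],[u-x+\gamma]\big).
\end{aligned}
\label{R}
\end{align}
A {\it chain} is a list of inhomogeneities $\w=(w_1,\ldots,w_M)$. It defines a model \cite{kbi} in which the vacua have all spins up, and
\begin{align}
T_a(u)=R_{a1}(u,w_1)\cdots R_{aM}(u,w_M),\qquad
d(u)=\prod_{k=1}^M[u-w_k],\qquad a(u)=d(u+\gamma).
\end{align}
When several chains are in play we indicate the chain by a superscript. We write $\langle\Downarrow_k|$ for the dual state whose first $k$ spins are down and whose other spins are up.

\subsection{Dependence on the vacuum eigenvalues}

Among the components of (\ref{RTT}) are $B(u)B(v)=B(v)B(u)$ and
\begin{align}
\begin{aligned}
{[v-u]}A(u)B(v)&=[v-u+\gamma]B(v)A(u)-[\gamma]B(u)A(v),\\
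{[u-v]}D(u)B(v)&=[u-v+\gamma]B(v)D(u)-[\gamma]B(u)D(v),\\
{[u-v]}C(u)B(v)&=[u-v]B(v)C(u)+[\gamma]\big(A(v)D(u)-A(u)D(v)\big).
\end{aligned}
\label{comm}
\end{align}

\begin{lemma}\label{linear}
Let $z_1,\ldots,z_L$ be distinct and $X_1,\ldots,X_L\in\{A,B,C,D\}$. There are coefficients $c_I$, the same in every model with $R$-matrix (\ref{R}), such that
\begin{align*}
\langle0|X_1(z_1)\cdots X_L(z_L)|0\rangle
=\sum_{I\subseteq\{1,\ldots,L\}}c_I\prod_{l\in I}a(z_l)\prod_{l\notin I}d(z_l).
\end{align*}
\end{lemma}

\begin{proof}
A word beginning with $B$ gives zero. In a word without $B$, the letters $A,C,D$ act on $|0\rangle$ by $a,0,d$. In any other word, apply (\ref{comm}) to the leftmost $B$ and the letter before it. Each resulting word contains every $z_l$ once, and either has fewer $B$'s or has its first $B$ further left. The process therefore terminates.
\end{proof}

\begin{lemma}\label{interp}
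There are arbitrarily long chains whose function $d$ takes prescribed values at given distinct points $z_1,\ldots,z_L$. If the value at $z_1$ is zero, we may take $z_1$ to be the first inhomogeneity, or the last.
\end{lemma}

\begin{proof}
For $K>L$, choose a monic polynomial $P$ of degree $K$ with $P(0)=(-1)^K$, such that $(2e^z)^{-K}P(e^{2z})$ has the prescribed values. Its roots have product $1$, so they can be written as $e^{2w_k}$ with $\sum_kw_k=0$, and with $w_1=z_1$ if $P(e^{2z_1})=0$. Then $\prod_k[z-w_k]=(2e^z)^{-K}P(e^{2z})$, in whatever order the $w_k$ are listed.
\end{proof}

\subsection{The two ends of the chain}

Let $x\w$ and $\w x$ be the chains obtained by adding a site with inhomogeneity $x$ on the left and on the right of $\w$. Multiplying $T^{\w}$ by (\ref{R}) gives
\begin{align}
B^{x\w}&=\alpha B^{\w}+[\gamma]\sigma^-D^{\w},&
B^{\w x}&=\delta B^{\w}+[\gamma]\sigma^-A^{\w},
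\label{endB}\\
C^{x\w}&=\delta C^{\w}+[\gamma]\sigma^+A^{\w},&
C^{\w x}&=\alpha C^{\w}+[\gamma]\sigma^+D^{\w}.
\label{endC}
\end{align}
Let $\langle{\downarrow}|$ denote contraction with a down spin on the added site. Since $\langle{\downarrow}|\sigma^+=0$,
\begin{align}
\langle{\downarrow}|C^{x\w}(u)=[u-x+\gamma]\,C^{\w}(u)\langle{\downarrow}|,
\qquad
\langle{\downarrow}|C^{\w x}(u)=[u-x]\,C^{\w}(u)\langle{\downarrow}|.
\label{pass}
\end{align}
Since $\langle{\uparrow}|\delta=0$ at $u=x$, and $\langle{\uparrow}|\alpha=0$ at $u=x-\gamma$, we also have
\begin{align}
\langle0|C^{x\w}(x)=a^{x\w}(x)\,\langle{\downarrow\uparrow\cdots\uparrow}|,
\qquad
\langle0|C^{\w x}(x-\gamma)=-d^{\w x}(x-\gamma)\,\langle{\uparrow\cdots\uparrow\downarrow}|.
\label{freeze}
\end{align}

Now set $|\Psi\rangle=\prod_{k=1}^NB(v_k)|0\rangle$, and let $|\Psi_j\rangle$ be the same vector with $B(v_j)$ omitted.

\begin{lemma}\label{ends}
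The vectors $\Phi_L(x)=\langle{\downarrow}|\Psi^{x\w}\rangle$ and $\Phi_R(x)=\langle{\downarrow}|\Psi^{\w x}\rangle$ are trigonometric polynomials of degree $N-1$ in $x$, and
\begin{align*}
\Phi_L(v_j+\gamma)=[\gamma]\,d^{\w}(v_j)\prod_{k\neq j}[v_k-v_j-\gamma]\,|\Psi_j^{\w}\rangle,
\qquad
\Phi_R(v_j)=[\gamma]\,a^{\w}(v_j)\prod_{k\neq j}[v_k-v_j+\gamma]\,|\Psi_j^{\w}\rangle .
\end{align*}
\end{lemma}

\begin{proof}
Expand by (\ref{endB}). Exactly one of the $N$ operators contributes its $\sigma^-$ term, which is free of $x$; this gives the degree. For the values, let $B(v_j)$ act first. At the stated $x$ its $\alpha$ or $\delta$ term kills the vacuum, so it is the operator which flips the added spin. The others then act on that down spin through $\alpha$ or $\delta$.
\end{proof}

\subsection{Bethe equations and periodicity}

We call $v_1,\ldots,v_N$ {\it Bethe roots} if they are distinct and
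\begin{align}
\frac{a(v_j)}{d(v_j)}=\prod_{k\neq j}\frac{[v_k-v_j-\gamma]}{[v_k-v_j+\gamma]},\qquad 1\leq j\leq N,
\label{bethe}
\end{align}
the denominators being non-zero. In particular $a(v_j)d(v_j)\neq0$, and the $2N$ points $v_j,v_j+\gamma$ are distinct.

\begin{lemma}\label{rot}
If $v_1,\ldots,v_N$ are Bethe roots of the chain $\w x$, then
\begin{align*}
\Phi_R(x)=\rho(x)\Phi_L(x),\qquad{\rm where}\quad \rho(x)=\prod_{k=1}^N\frac{[v_k-x]}{[v_k-x+\gamma]}.
\end{align*}
\end{lemma}

\begin{proof}
By lemma \ref{ends}, equation (\ref{bethe}) for $\w x$ gives $[v_j-x+\gamma]\Phi_R(v_j)=[v_j-x]\Phi_L(v_j+\gamma)$. Hence the Lagrange interpolation formulae
\begin{align*}
\Phi_R(x)=\sum_{j=1}^N\Phi_R(v_j)\prod_{k\neq j}\frac{[v_k-x]}{[v_k-v_j]},
\qquad
\Phi_L(x)=\sum_{j=1}^N\Phi_L(v_j+\gamma)\prod_{k\neq j}\frac{[v_k-x+\gamma]}{[v_k-v_j]}
\end{align*}
differ term by term by the factor $\rho(x)$.
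\end{proof}

\section{Domain wall partition function $Z_N$}

\subsection{Definition of $Z_N$}

For a chain with $M\geq N$ sites and free $v_j$, let $Z_N=\langle\Downarrow_N|\Psi\rangle$. The usual domain wall partition function is the case $M=N$. Let $f(x)$ be the column vector with entries $f_1(x),\ldots,f_N(x)$, and define
\begin{align}
f_i(x)=\frac{[\gamma]}{[v_i-x]}\prod_{k\neq i}[v_k-x+\gamma],
\qquad
\mathcal{N}=\frac{\prod_id(v_i)}{\prod_{i<j}[v_i-v_j]},
\qquad
\Delta(x_1,\ldots,x_N)=\prod_{i<j}[x_j-x_i].
\end{align}

\subsection{Determinant expression for $Z_N$}

\begin{lemma}[Izergin \cite{ize}]\label{izergin}
As meromorphic functions of all the variables,
\begin{align*}
Z_N=\mathcal{N}\,\frac{\det\big(f(w_1),\ldots,f(w_N)\big)}{\Delta(w_1,\ldots,w_N)}.
\end{align*}
\end{lemma}

\begin{proof}
We use induction on $N$, both sides being $1$ for $N=0$. Both sides are symmetric in the $v_j$, and are trigonometric polynomials of degree $N-1$ in $w_1$. On the left this is lemma \ref{ends}. On the right, $\mathcal{N}\det(\cdots)$ has degree $2N-2$ and vanishes at $w_1=w_2,\ldots,w_N$. So it suffices to compare them at the $N$ points $w_1=v_j+\gamma$, and by symmetry at $w_1=v_1+\gamma$.

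Let a prime denote omission of $v_1$ and $w_1$, and put $c=[\gamma]d'(v_1)\prod_{k>1}[v_k-w_1]$. At $w_1=v_1+\gamma$, lemma \ref{ends} gives $Z_N=cZ'_{N-1}$. On the right, the only non-zero entry of the first column is $f_1(w_1)=-\prod_{k>1}[v_k-v_1]$, and its minor has entries $[w_1-w_j]f_i'(w_j)$. Also $\mathcal{N}=-c\,\mathcal{N}'/\prod_{k>1}[v_1-v_k]$ and $\Delta=\Delta'\prod_{j=2}^N[w_j-w_1]$. So the right hand side is likewise $c$ times its primed version.
\end{proof}

\section{Scalar products $S_n$}

\subsection{Definition of $S_n$}

Let $v_1,\ldots,v_N$ be Bethe roots of a chain $\w$ with $M\geq N$ sites. For $0\leq n\leq N$ put $\Nt=N-n$ and, as in \cite{kmt,whe},
\begin{align}
S_n=\langle\Downarrow_{\Nt}|C(u_n)\cdots C(u_1)|\Psi\rangle .
\end{align}
Thus $S_0=Z_N$, and $S_N$ is the full scalar product.

\subsection{Conditions on $S_n$}

Fix $n\geq1$, and take the $u_i$ {\it generic}: the $2n$ points $u_i,u_i+\gamma$ are to be distinct from each other and from all $v_j$, $v_j+\gamma$ and $w_k$. We call $(w_1,\ldots,w_{\Nt})$ the {\it head} of $\w$, and the rest its {\it tail}. A chain with at least $N$ sites is {\it admissible} if it has the same head as $\w$, and the same values of $a$ and $d$ at
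\begin{align}
u_1,\ldots,u_{n-1},v_1,\ldots,v_N.
\label{points}
\end{align}
The $v_j$ are Bethe roots of every admissible chain.

\begin{lemma}\label{cond}
On admissible chains, $S_n$ has the following properties.

\smallskip\noindent{\bf 1.} $S_n=\lambda a(u_n)+\mu d(u_n)$, where $\lambda$ and $\mu$ do not depend on the chain.

\smallskip\noindent{\bf 2.} If the tail begins with $u_n$, then $S_n=a(u_n)S_{n-1}$.

\smallskip\noindent{\bf 3.} If the chain is $\y x$ with $x=u_n+\gamma$, then
\begin{align*}
S_n^{\y x}=-d(u_n)\rho(x)\,\theta\,S_{n-1}^{x\y},
\qquad{\rm where}\quad
\theta=\prod_{j=1}^{\Nt}\frac{[x-w_j]}{[u_n-w_j]}\prod_{i=1}^{n-1}\frac{[u_i-x]}{[u_i-u_n]}.
\end{align*}
\end{lemma}

\begin{proof}
{\bf 1.} Write $T=T^{\rm head}T^{\rm tail}$. Then $S_n$ is a linear combination, with coefficients coming from the head alone, of vacuum expectation values of the tail in which each $u_i$ and $v_j$ occurs once. Apply lemma \ref{linear} to these. At each rapidity, the vacuum eigenvalues of the tail and of the whole chain differ by fixed non-zero factors.

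\smallskip\noindent{\bf 2.} Pass $C(u_n)$ through the head by (\ref{pass}), and apply the first equation of (\ref{freeze}) to the tail. This gives $\langle\Downarrow_{\Nt}|C(u_n)=a(u_n)\langle\Downarrow_{\Nt+1}|$.

\smallskip\noindent{\bf 3.} In the same way, the second equation of (\ref{freeze}) shows that $C(u_n)$ flips the last spin of $\langle\Downarrow_{\Nt}|$, with the coefficient $-d(u_n)\prod_{j\leq\Nt}[x-w_j]/[u_n-w_j]$. Put $\langle\phi|=\langle\Downarrow_{\Nt}|C^{\y}(u_{n-1})\cdots C^{\y}(u_1)$. By (\ref{pass}),
\begin{align*}
S_n^{\y x}=-d(u_n)\prod_{j=1}^{\Nt}\frac{[x-w_j]}{[u_n-w_j]}\prod_{i=1}^{n-1}[u_i-x]\,\langle\phi|\Phi_R(x)\rangle,
\qquad
S_{n-1}^{x\y}=\prod_{i=1}^{n-1}[u_i-u_n]\,\langle\phi|\Phi_L(x)\rangle,
\end{align*}
where $\Phi_L,\Phi_R$ refer to $\y$. Now use lemma \ref{rot}.
\end{proof}

\subsection{Determinant expression for $S_n$}

Conditions {\bf 2} and {\bf 3} suggest replacing a column $f$ of Izergin's matrix by
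\begin{align}
g(u)=a(u)f(u)-d(u)\rho(u+\gamma)f(u+\gamma).
\label{g}
\end{align}
The entries of this column are those of Slavnov's matrix:
\begin{align}
g_i(u)=\frac{[\gamma]}{[v_i-u]}\Big(a(u)\prod_{k\neq i}[v_k-u+\gamma]-d(u)\prod_{k\neq i}[v_k-u-\gamma]\Big).
\end{align}
The following is the formula of \cite{sla,kmt}, in the form of lemma 10 of \cite{whe}.

\begin{lemma}\label{main}
Let $v_1,\ldots,v_N$ be Bethe roots of any chain with $M\geq N$ sites, and let $0\leq n\leq N$. Whenever the right hand side is defined,
\begin{align}
S_n=\mathcal{N}\,
\frac{\det\big(f(w_1),\ldots,f(w_{\Nt}),g(u_n),\ldots,g(u_1)\big)}
{\Delta(w_1,\ldots,w_{\Nt},u_n,\ldots,u_1)}.
\label{det}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $n$, for all chains at once. The case $n=0$ is lemma \ref{izergin}. For $n\geq1$ we may take the $u_i$ generic, by continuity. The right hand side $F_n$ of (\ref{det}) has the three properties of lemma \ref{cond}:

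\smallskip\noindent{\bf 1.} As the admissible chain varies only the column $g(u_n)$ changes, and it is linear in $a(u_n),d(u_n)$.

\smallskip\noindent{\bf 2.} Here $d(u_n)=0$, so $g(u_n)=a(u_n)f(w_{\Nt+1})$.

\smallskip\noindent{\bf 3.} Here $a(u_n)=0$, so $g(u_n)=-d(u_n)\rho(x)f(x)$. Replacing $u_n$ by $x$ multiplies $\Delta$ by $\theta$. Moving $x$ to the first position then changes the determinant and $\Delta$ by the same sign.

\smallskip
In particular $S_n-F_n=\lambda a(u_n)+\mu d(u_n)$ on admissible chains, for some constants $\lambda,\mu$. By lemma \ref{interp} we can choose a new tail whose function $d^{\rm tail}$ keeps its values at the points (\ref{points}) and at their shifts by $\gamma$, and takes any values we like at $u_n$ and $u_n+\gamma$.

Choose the values $0,1$, with $u_n$ as the first inhomogeneity of the tail. Then $d(u_n)=0\neq a(u_n)$, while $S_n=F_n$ by {\bf 2} and induction. So $\lambda=0$. Next choose the values $1,0$, with $u_n+\gamma$ as the last inhomogeneity. Then $a(u_n)=0\neq d(u_n)$, while $S_n=F_n$ by {\bf 3} and induction, since $x\y$ and $\y x$ have the same Bethe equations. So $\mu=0$. Hence $S_n=F_n$ on every admissible chain, including $\w$ itself.
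\end{proof}

\subsection{Evaluation of $S_N$}

At $n=N$ the head is empty, and (\ref{det}) is Slavnov's formula, with no restriction on the inhomogeneities:
\begin{align}
S_N=\frac{[\gamma]^N\prod_{j}d(v_j)}{\prod_{i<j}[u_j-u_i][v_i-v_j]}
\det\left(\frac{a(u_i)\prod_{k\neq j}[v_k-u_i+\gamma]-d(u_i)\prod_{k\neq j}[v_k-u_i-\gamma]}{[v_j-u_i]}\right)_{1\leq i,j\leq N}.
\label{slavnov}
\end{align}
The same formula holds for Bethe roots of any model with the $R$-matrix (\ref{R}). Indeed, for generic $u_i$, lemma \ref{interp} supplies a chain with the same values of $a$ and $d$ at all $u_i$ and $v_j$, and by lemma \ref{linear} it has the same scalar product.

\section{Trigonometric Felderhof model}

\subsection{$R$-matrix and Bethe equations}

Each line now carries a rapidity $u$ and an external field $p$. We denote the pair by $u$, use the independent coordinates $u^\pm=u\pm p$, and put $c_u=[2p]^{1/2}$. The $R$-matrix \cite{fwz,whe} has the shape (\ref{R}), with $[\gamma]$ replaced by $c_uc_x$ and
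\begin{align}
\alpha={\rm diag}\big([u^+-x^-],[u^--x^-]\big),\qquad
\delta={\rm diag}\big([u^+-x^+],[x^+-u^-]\big).
\end{align}
A chain has vacuum eigenvalues $a(u)=\prod_k[u^+-w_k^-]$ and $d(u)=\prod_k[u^+-w_k^+]$.

Fix $\kappa=\pm1$ and put $Y(u)=a(u)-\kappa d(u)$. We assume that $Y(v_j)=0$ for $1\leq j\leq N$, with the $v_j^+$ distinct. The Bethe equations are the case $\kappa=(-1)^{N+1}$; the other sign is allowed for the sake of induction. Let $t_k(u)=A(u)-(-1)^k\kappa D(u)$. Taking linear combinations of the components of (\ref{RTT}) used in (\ref{comm}), together with $A(u)A(v)=A(v)A(u)$, gives
\begin{align}
[v^+-u^+]t_k(u)B(v)&=[v^+-u^-]B(v)t_{k-1}(u)-c_uc_vB(u)t_{k-1}(v),
\label{tB}\\
[v^+-u^+]C(u)B(v)&=[v^--u^-]B(v)C(u)+(-1)^{k-1}\kappa c_uc_v\big(A(v)t_{k-1}(u)-A(u)t_{k-1}(v)\big).
\label{CB}
\end{align}
The $B$-operators obey $[u^+-v^-]B(u)B(v)=[v^+-u^-]B(v)B(u)$. Writing $|k\rangle=B(v_k)\cdots B(v_1)|0\rangle$, it follows that $|N\rangle/\prod_{j<k}[v_j^+-v_k^-]$ is symmetric in the $v_j$.

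\subsection{Action of $C(u)$ on a Bethe vector}

\begin{lemma}\label{action}
There is a vector $\chi_N$, independent of $u^+$ and a trigonometric polynomial of degree $N-1$ in $u^-$, such that
\begin{align*}
C(u)|N\rangle=\frac{c_uY(u)}{\prod_{j=1}^N[v_j^+-u^+]}\,\chi_N,
\qquad
\chi_N\Big|_{u^-=v_1^+}=c_{v_1}d(v_1)\prod_{k=2}^N[v_k^--v_1^+]\,B(v_N)\cdots B(v_2)|0\rangle .
\end{align*}
\end{lemma}

\begin{proof}
By induction on $k$, (\ref{tB}) gives $t_k(u)|k\rangle=Y(u)\prod_{j\leq k}\big([v_j^+-u^-]/[v_j^+-u^+]\big)|k\rangle$; the last term of (\ref{tB}) drops out because the previous case implies $t_{k-1}(v_k)|k-1\rangle=0$. Applying (\ref{CB}) to $|k-1\rangle$ now yields the first formula, with $\chi_0=0$ and
\begin{align*}
\chi_k=[v_k^--u^-]B(v_k)\chi_{k-1}+(-1)^{k-1}\kappa c_{v_k}\prod_{j<k}[v_j^+-u^-]\,A(v_k)|k-1\rangle .
\end{align*}
Thus $\chi_k$ has degree $k-1$, and $\chi_1=c_{v_1}d(v_1)|0\rangle$. At $u^-=v_1^+$ the second term vanishes for all $k\geq2$.
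\end{proof}

\subsection{Factorized expression for $S_n$}

The next result is lemma 15 of \cite{whe}. Its case $n=0$ goes back to \cite{cfwz,fwz}, and a related off-shell determinant for rational weights appears in \cite{hlprs}.

\begin{lemma}
For $0\leq n\leq N\leq M$, the scalar product $S_n=\langle\Downarrow_{\Nt}|C(u_n)\cdots C(u_1)|N\rangle$ equals
\begin{align}
\begin{aligned}
&\prod_{j=1}^n\frac{c_{u_j}Y(u_j)}{\prod_{k=1}^N[v_k^+-u_j^+]}
\ \prod_{j=1}^N\Big(c_{v_j}\prod_{k=\Nt+1}^M[v_j^+-w_k^+]\Big)
\ \prod_{k=1}^{\Nt}\Big(c_{w_k}\prod_{j=1}^n[w_k^+-u_j^-]\Big)\\
&\qquad\times\prod_{1\leq j<k\leq n}[u_k^+-u_j^-]\prod_{1\leq j<k\leq N}[v_j^+-v_k^-]\prod_{1\leq j<k\leq\Nt}[w_k^+-w_j^-].
\end{aligned}
\label{fact}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. The $v_j^-$ are unconstrained, so we may take them generic. If $n\geq1$ and $Y$ vanishes identically, both sides are zero by lemma \ref{action}. Otherwise, for $n\geq1$ divide both sides by $c_{u_1}Y(u_1)/\prod_k[v_k^+-u_1^+]$ and put $z=u_1^-$; for $n=0$ divide them by $c_{w_1}$ and put $z=w_1^-$. Both sides become trigonometric polynomials of degree $N-1$ in $z$. For $S_n$ this follows from lemma \ref{action}, and for $S_0$ from (\ref{endB}) with the present weights. After division by $\prod_{j<k}[v_j^+-v_k^-]$ both are symmetric in the $v_j$, so it suffices to compare them at $z=v_1^+$.

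If $n\geq1$, lemma \ref{action} shows that the left hand side is then $c_{v_1}d(v_1)\prod_{k=2}^N[v_k^--v_1^+]$ times the scalar product with $u_1,v_1$ omitted. If $n=0$, then $B(v_1)$ flips the first spin, as in lemma \ref{ends}, and we get $c_{v_1}\prod_{k=2}^M[v_1^+-w_k^+]\prod_{k=2}^N[v_k^--v_1^+]$ times the scalar product with $w_1,v_1$ omitted.

In (\ref{fact}), reverse the sign of each of the $N-1$ factors containing $z$, and of each of the $N-1$ factors $[v_1^+-v_k^-]$. At $z=v_1^+$ the factors $[z-u_k^+]$ cancel the denominators $[v_1^+-u_k^+]$, and the factors $[z-w_k^+]$ complete the product over sites. So (\ref{fact}) reduces in the same way in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bprs} S~Belliard, S~Pakuliak, E~Ragoucy and N~A~Slavnov, {\it The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models}, J. Stat. Mech. (2012) P10017, arXiv:1207.0956.

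\bibitem{bs} S~Belliard and N~A~Slavnov, {\it Why scalar products in the algebraic Bethe ansatz have determinant representation}, JHEP {\bf 10} (2019) 103, arXiv:1908.00032.

\bibitem{cfwz} A~Caradoc, O~Foda, M~Wheeler and M~Zuparic, {\it On the trigonometric Felderhof model with domain wall boundary conditions}, J. Stat. Mech. (2007) P03010.

\bibitem{fwz} O~Foda, M~Wheeler and M~Zuparic, {\it Factorized domain wall partition functions in trigonometric vertex models}, J. Stat. Mech. (2007) P10016.

\bibitem{hlprs} A~Hutsalyuk, A~Liashyk, S~Z~Pakuliak, E~Ragoucy and N~A~Slavnov, {\it Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 1. Super-analog of Reshetikhin formula}, arXiv:1605.09189.

\bibitem{ize} A~G~Izergin, {\it Partition function of the six-vertex model in a finite volume}, Sov. Phys. Dokl. {\bf 32} (1987) 878--879.

\bibitem{ik} A~G~Izergin and V~E~Korepin, {\it The quantum inverse scattering method approach to correlation functions}, Commun. Math. Phys. {\bf 94} (1984) 67--92.

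\bibitem{kmt} N~Kitanine, J~M~Maillet and V~Terras, {\it Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain}, Nucl. Phys. B {\bf 554} (1999) 647--678.

\bibitem{kor} V~E~Korepin, {\it Calculation of norms of Bethe wave functions}, Commun. Math. Phys. {\bf 86} (1982) 391--418.

\bibitem{kbi} V~E~Korepin, N~M~Bogoliubov and A~G~Izergin, {\it Quantum inverse scattering method and correlation functions}, Cambridge University Press, 1993.

\bibitem{lia} A~Liashyk, {\it New approach to scalar products of Bethe vectors}, arXiv:1907.11875.

\bibitem{sla} N~A~Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe Ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502--509.

\bibitem{sla2} N~A~Slavnov, {\it Algebraic Bethe ansatz}, lecture notes, arXiv:1804.07350.

\bibitem{whe} M~Wheeler, {\it An Izergin-Korepin procedure for calculating scalar products in six-vertex models}, arXiv:1104.2113.

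\bibitem{whe2} M~Wheeler, {\it Scalar products in generalized models with $SU(3)$-symmetry}, arXiv:1204.2089.

\end{thebibliography}

\end{document}
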